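\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{thmx}{Theorem}\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Q}{\mathbf{Q}}\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}\newcommand{\C}{\mathbf{C}}\newcommand{\A}{\mathbf{A}}
\newcommand{\sW}{\mathscr{W}}\newcommand{\sE}{\mathscr{E}}\newcommand{\sC}{\mathscr{C}}
\newcommand{\sZ}{\mathscr{Z}}\newcommand{\sY}{\mathscr{Y}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cR}{\mathcal{R}}
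\newcommand{\fg}{\mathfrak{g}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Iw}{\mathrm{Iw}}\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Wh}{Wh}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\slp}{sl}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tor}{Tor}

\title{On symplectic families through critical refinements\\ in the $\GL_{2n}$ eigenvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrera Salazar, Graham and Williams attach a parabolic $P$ to each $p$-refinement of a symplectic cuspidal representation of $\GL_{2n}(\A)$, and conjecture that $P$ determines the dimension of the symplectic families through it. They prove this in regular weight, when the slope is non-critical at every simple root. We prove it in every weight, with no condition on the slopes outside the Levi of $P$. In particular the dimension formula holds for all essentially self-dual refinements, however critical, and for all refinements on $\GL_4$. We also construct families of eigensystems of the predicted dimension through refinements of any slope that are transverse to the Hodge filtration, and we disprove the analogous conjecture for classical families on $\GL_4$.
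\end{abstract}

\section{Introduction}

Let $G=\GL_{2n}$ over $\Q$. This paper concerns the number of weight directions in which a symplectic Hecke eigensystem for $G$ can be deformed $p$-adically while staying classical, cuspidal and symplectic.

\subsection{Symplectic families}

Let $\pi$ be a regular algebraic cuspidal automorphic representation (RACAR) of $G(\A)$ of weight $\lambda$. Assume it is \emph{$\eta$-symplectic}, meaning that $L(\wedge^2\pi\otimes\eta^{-1},s)$ has a pole at $s=1$. As in \cite{BGW}, we assume throughout that $\pi_p$ is unramified with distinct Satake parameters. A $p$-refinement $\tilde\pi=(\pi,\alpha)$ then amounts to an ordering $\theta_1,\dots,\theta_{2n}$ of these parameters.

Let $X$ be the set of $r\in\{1,\dots,n\}$ such that $\theta\mapsto\eta(p)/\theta$ exchanges the first $r$ parameters with the last $r$. Let $a_1,\dots,a_{2n-1}$ be the simple roots, and let $P$ be the standard parabolic whose Levi has simple roots
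\[
\Delta_P=\{a_r:\min(r,2n-r)\notin X\}.
\]
Following \cite{BGW}, we write $X_P=X$ and call $\tilde\pi$ \emph{optimally $P$-spin}. For the Borel $B$ we get the $2^nn!$ essentially self-dual, or \emph{$B$-spin}, refinements. We say $\tilde\pi$ has \emph{non-critical slope at $a_r$} if
\[
v_p(\alpha(U_{p,r}^\circ))<\lambda_r-\lambda_{r+1}+1 .
\]

The main theorem of \cite{BGW} has two parts. First, every symplectic family through $\tilde\pi$ in the eigenvariety lies over the pure $P$-parabolic weight space $\sW^P_{0,\lambda}$, which has dimension $\#X_P+1$. Second, if $\lambda$ is regular and the slope is non-critical at \emph{all} simple roots, there is a unique such family, and it has that dimension. The authors conjecture that every symplectic family through $\tilde\pi$ has dimension $\#X_P+1$, and is a transfer from $\mathrm{GSpin}_{2n+1}$.

\subsection{Previous work}

The families of \cite{BGW} come from those of \cite{BDW,BDGJW}. These are built by lifting a class to overconvergent cohomology, which uses non-criticality, and pairing it with a non-zero $L$-value, which uses the weight. Parabolic families for groups with discrete series were constructed at non-critical points in \cite{BW21}.

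Closest to our method is the work of Xiang \cite{Xia18}, who constructs self-dual families from twisted traces, following Urban \cite{Urb11}. He works with regular weights, and detects a point by the non-vanishing of a twisted Euler characteristic. At a critical point the overconvergent and classical Euler characteristics differ by the contributions of companion points. We know of no earlier argument that excludes cancellation among these.

\subsection{Our results}

Fix any level $K=K^p\Iw$, Iwahori at $p$, with $\pi_f^K\neq0$. Let $\sE_K$ be the eigenvariety of \cite{Han17} for compactly supported cohomology.

\begin{thmx}\label{A}
Let $\tilde\pi$ be optimally $P$-spin, of any weight. Suppose it has non-critical slope at the roots in $\Delta_P$.
\begin{enumerate}[(i)]
\item The refinement $\tilde\pi$ is a point of $\sE_K$, and lies on a symplectic family.
\item Every symplectic family through $\tilde\pi$ has dimension exactly $\#X_P+1$.
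\item If the slope is non-critical at all simple roots and $K^p$ is the new level of $\pi$, then near $\tilde\pi$ the family is unique and \'etale over $\sW^P_{0,\lambda}$.
\end{enumerate}
\end{thmx}

Part (iii) needs some extra hypothesis, since for $n=1$ the weight map ramifies at critical CM points. As $\Delta_B=\varnothing$, we obtain:

\begin{corx}\label{B}
\begin{enumerate}[(i)]
\item Every $B$-spin refinement, of any weight and slope, lies on a symplectic family in $\sE_K$, and all such families have dimension $n+1$.
\item For $\GL_4$, every symplectic family through any refinement has dimension $\#X_P+1$.
\end{enumerate}
\end{corx}

For example, an ordinary $\pi$ has just one refinement of non-critical slope, whereas (i) applies to $2^nn!$ of them.

If we consider families of eigensystems without asking that they lie in $\sE_K$, we can allow arbitrary slopes inside the Levi too. Let $D$ be the crystalline module at $p$ of the Galois representation of $\pi$. Let $D_r\subset D$ be the span of the Frobenius eigenlines attached to $\theta_1,\dots,\theta_r$. Say $\tilde\pi$ is \emph{transverse at $r$} if $D_r$ is complementary to the codimension $r$ step of the Hodge filtration. By weak admissibility, this holds if the slope at $a_r$ is non-critical.

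\begin{thmx}\label{C}
Let $\tilde\pi$ be optimally $P$-spin, of any weight and slope. Suppose it is transverse at each $r\in X_P$ such that $a_r$ is adjacent to a root in $\Delta_P$. Then $\tilde\pi$ lies in a symplectic family of eigensystems of level $K$ that is finite and surjective over a neighbourhood of $\lambda$ in $\sW^P_{0,\lambda}$. Its dimension $\#X_P+1$ is the largest possible.

If $\pi$ has an optimally $P$-spin refinement, then it has one satisfying this hypothesis.
\end{thmx}

Thus for $n\ge2$, each of the predicted dimensions $1,\dots,n+1$ occurs for every $\pi$. Theorem \ref{C} includes parabolics not contained in the $(n,n)$-parabolic, for which no refinement has non-critical slope. None of these results assumes that a Galois representation is irreducible.

In \S\ref{s:ex} we give a refinement on $\GL_4$ with $X_P=\varnothing$ that lies on a $3$-dimensional classical family. This disproves the conjecture on \emph{classical} families made at the end of \cite[\S4]{BGW}.

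We do not prove the whole symplectic conjecture. To place the families of Theorem \ref{C} in $\sE_K$ in general, one needs their classical points to occur in overconvergent cohomology. This is predicted in \cite[\S1.2]{Han17}, but we cannot show it. For $n\geq3$, refinements satisfying neither hypothesis remain open, and we do not discuss the transfer from $\mathrm{GSpin}_{2n+1}$.

\subsection{Method}

The outer involution of $G$ defines a multiplicity function $I$ on overconvergent eigensystems. Isobaric sums of symplectic representations contribute to $I$. We remove them by subtracting products of the corresponding functions for smaller groups, leaving a non-negative cuspidal part $C$. At a $B$-spin point $x$, an alternating sum of $C$ over the companions $wx$ is non-zero, so \emph{some} companion lies on a cuspidal family. The main new point is the inequality
\[
C(x)\ \ge\ C(wx).
\]
We prove it one simple reflection at a time, by moving along a wall in weight space to points where the difference counts automorphic representations. We pass from $B$ to $P$ by the refinement-switching idea of \cite[\S6]{BGW}.

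\section*{Set-up and notation}

Fix $\C\cong\overline\Q_p$. We extend scalars to $\overline\Q_p$ without comment. Put $j^*=2n+1-j$. Let $W=S_{2n}$, let $W_P$ be the Weyl group of the Levi of $P$, and let $W^0$ be the centraliser of $j\mapsto j^*$. This is a Coxeter group of type $B_n$, with simple reflections $s_1,\dots,s_n$ and sign character $\sgn$.

Write $\eta=\eta_0|\cdot|^{\mathsf w}$ with $\eta_0$ of finite order. We fix $\eta$, since $P$ can depend on it when $\pi$ has a self-twist. A RACAR $\tau$ of even degree with $\tau\cong\tau^\vee\otimes\eta$ is $\eta$-symplectic if and only if $\eta_\infty(-1)=(-1)^{\mathsf w}$. Indeed, the transfers from general spin groups are compatible at infinity \cite{AS14}, and the parameter of $\tau_\infty$ is a sum of distinct irreducible planes of determinant $z\mapsto z^{\mathsf w}$.

\smallskip\noindent\emph{Weights.} Let $\sW$ be the space of characters $\mu=(\mu_j)$ of $T(\Z_p)$, written additively. Put
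\[
l_j=\mu_j+\tfrac{2n+1}2-j,\qquad d_r=l_r-l_{r+1}.
\]
An algebraic weight is dominant when all $d_r>0$. A RACAR of weight $\mu$ is cohomological for $V_\mu^\vee$ and has infinitesimal character $l$. The space $\sW^P_{0,\lambda}$ consists of the $\mu$ with $\mu_j+\mu_{j^*}$ independent of $j$ and $d_r=d_r(\lambda)$ for $a_r\in\Delta_P$. Let $\sW^\iota$ be the $n$-dimensional space where all $\mu_j+\mu_{j^*}=\mathsf w$.

\smallskip\noindent\emph{Eigensystems.} Let $S$ be the set of primes $\ell\neq p$ where $K$ is not maximal. Let $\cH$ be generated by the spherical Hecke operators outside $S\cup\{p\}$ and the $U^\circ_{p,r}$. For a finite slope eigensystem $y$, always taken together with its weight, write $u_1\cdots u_r$ for the eigenvalue of $U_{p,r}^\circ$ and $\slp_r(y)$ for its valuation. If $y$ occurs in classical or overconvergent cohomology, then all $\slp_r(y)\ge0$.

In algebraic weight put $\theta_j=p^{-l_j}u_j$. For a refinement this recovers the ordered Satake parameters. We call $y$ \emph{generic} if $\theta_i/\theta_j\notin\{1,p\}$ for $i\ne j$, and \emph{small at $r$} if $\slp_r(y)<d_r$. All refinements of $\pi$ are generic.

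For $w\in W$, the \emph{companion} $wy$ is obtained by permuting the $l_j$, keeping $\theta$ and the eigenvalues away from $p$. If $y$ has dominant weight, then
\begin{equation}\label{slope}
\slp_r(wy)=\slp_r(y)\ \text{ if $w$ preserves }\{1,\dots,r\},\qquad \slp_r(wy)\le\slp_r(y)-d_r\ \text{ otherwise.}
\end{equation}
The \emph{switched} eigensystem $y^w$ is obtained by permuting the $\theta_j$ instead. Suppose the differences $l_j-l_{w(j)}$ are constant integers on some weight space. Then both operations involve only constant powers of $p$, so extend analytically to all eigensystems over that space. This applies to $w\in W_P$ over $\sW^P_{0,\lambda}$.

\smallskip\noindent\emph{Families.} A \emph{family of eigensystems} is a reduced irreducible affinoid $\sC$, with a map $\sC\to\sW$ with finite fibres and a map $\cH\to\cO(\sC)$ sending the $U^\circ_{p,r}$ to units. A point is \emph{symplectic} if it is a refinement of an $\eta|\cdot|^{2j}$-symplectic RACAR of level $K$, for some $j\in\Z$. A family is symplectic if such points are Zariski-dense.

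A \emph{symplectic family through $\tilde\pi$ in $\sE_K$} is an irreducible component through $\tilde\pi$, of dimension $>1$, of the Zariski closure of the symplectic points in an affinoid neighbourhood of $\tilde\pi$. This includes the families of \cite[\S4]{BGW}.

\part*{Part I. Twisted multiplicities}

\section{The twisted multiplicity function}

\subsection{The involution}

Let $J$ be the antidiagonal matrix with $J_{j,j^*}=(-1)^j$, and put $\iota(g)=J\,{}^tg^{-1}J^{-1}$. This involution preserves $B$, $T$, $\Iw$ and $K_\infty=\mathrm O(2n)\R_{>0}$. It also preserves the standard generic character $\psi$, which we take unramified at all finite places. In Part I we form locally symmetric spaces using $K_\infty$, and use cohomology without supports.

On automorphic forms put $(\iota\varphi)(g)=\eta(\det g)\varphi(\iota g)$. For $\mu\in\sW^\iota$, let $\iota$ act on the locally analytic induction of $\mu$ to $\Iw$ by $(\iota f)(g)=\det(g)^{\mathsf w}f(\iota g)$. It then acts on the dual $\cD_\mu$, and likewise on $\cD_\Omega$ for affinoids $\Omega\subset\sW^\iota$. For dominant $\mu$ it acts on $V_\mu$, fixing the highest weight vector.

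For $\mathcal M=\cD_\mu,\cD_\Omega$ or $V_\mu^\vee$, let $H^k(\mathcal M)$ be the direct limit of the cohomology over all levels at $S$. We let $\iota$ act on it by pull-back, the action on coefficients, and multiplication by the $p$-adic avatar of $\eta\circ\det$. This avatar is trivial at infinity, by the parity of $\eta$. For $V^\vee_\mu$ we recover the action induced from automorphic forms. Conjugation by $\iota$ sends $u_j$ to $\eta_0(p)/u_{j^*}$. So $\iota$ preserves slope decompositions for $U=\prod_{r<2n}U^\circ_{p,r}$.

\subsection{Whittaker coinvariants}

Fix a finite set $\Sigma$ of inertial classes of supercuspidal representations of groups $\GL_a(\Q_\ell)$, $\ell\in S$. Take it stable under $\tau\mapsto\tau^\vee\otimes\eta$, and large enough to contain the supercuspidal support of every irreducible representation with $K_S$-fixed vectors. Let $\mathfrak Z$ be the corresponding factor of the Bernstein centre of $G(\Q_S)$. Its points are the supercuspidal supports drawn from $\Sigma$.

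For a smooth representation $V$, let $\Wh V$ be the $\psi$-coinvariants of its $\Sigma$-part. This functor is exact. Each Bernstein component of the Gelfand--Graev representation is finitely generated \cite{BH03}. So there is a level $K'\subset K$, differing from $K$ only at $S$, such that $\Wh V$ is functorially a quotient of finitely many copies of $V^{K'_S}$.

In Part I, a \emph{point} is a triple $y=(\mu,u,\xi)$. Here $\mu\in\sW^\iota$, and $\xi$ is a character of $\mathfrak Z$ and of the spherical Hecke algebra. For $y$ fixed by $\iota$, put
\[
I(y)=\epsilon\sum_k(-1)^k\tr\big(\iota\mid \Wh H^k(\cD_\mu)_y\big),
\]
where the subscript denotes the generalised eigenspace and $\epsilon$ is the sign in Lemma \ref{arch} below. Put $I(y)=0$ for other $y$. For dominant algebraic $\mu$, define $I^{\cl}(y)$ in the same way using $V_\mu^\vee$. We make the same definitions for $\GL_{2n'}$ with $n'<n$, keeping $\eta$, $S$ and $\Sigma$.

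\subsection{Variation in the weight}

Let $\Omega$ be a polydisc of weights, and $M$ a finitely generated $\cO(\Omega)$-module with Hecke action. For $y$ of weight $\mu\in\Omega$, put
\[
[M](y)=\sum_i(-1)^i\dim\Tor_i^{\cO(\Omega)}(M,k(\mu))_y .
\]
A \emph{cycle} is an integer combination of such functions. The restriction of a cycle to a closed sub-polydisc is a cycle, by taking $\Tor$ modules.

As $\Omega$ is regular, $[M](y)$ is the rank of the $y$-part of the completion of $M$ at $\mu$. So $[M]$ is additive in $M$ and vanishes on torsion modules. By d\'evissage, every cycle has the form $\sum m_j[\cO(\sZ_j)]$, for distinct irreducible families $\sZ_j$ of points, finite and surjective over $\Omega$. The function $[\cO(\sZ_j)]$ is positive on $\sZ_j$ and zero off it. It equals $1$ where $\sZ_j\to\Omega$ is \'etale.

Give the set of points the topology of pointwise convergence. Call a function \emph{analytic} if it agrees with a cycle near each point.

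\begin{lemma}\label{cyc}
Let $Z$ be analytic and $y_0$ a point. Let $\Lambda$ be a set of weights that is Zariski-dense in every small polydisc around the weight of $y_0$. Near $y_0$, write $Z=\sum m_j[\cO(\sZ_j)]$ with $y_0\in\sZ_j$ and $m_j\ne0$. Then each $m_j$ is the value of $Z$ at points with weight in $\Lambda$ arbitrarily close to $y_0$.

In particular, if $Z\ge0$ at all such points, then $Z\ge0$ near $y_0$. If also $Z(y_0)=0$, then $Z=0$ near $y_0$.
\end{lemma}

\begin{proof}
Over a small polydisc, the connected component of $y_0$ in $\sZ_j$ is as small as we like, and surjects onto that polydisc. Choose a weight in $\Lambda$ over which $\sZ_j$ is \'etale and meets no other $\sZ_{j'}$.
\end{proof}

\begin{proposition}\label{an}
For each $h$, every weight has a neighbourhood over which the part of $I$ of $U$-slope $\le h$ is a cycle. In particular $I$ is analytic.
\end{proposition}

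\begin{proof}
For small $\Omega$, the modules $M^k=\Wh H^k(\cD_\Omega)^{\le h}$ are defined and finitely generated. Apply $\Wh$ to the spectral sequence of \cite[Thm.\ 3.3.1]{Han17}. We get a spectral sequence
\[
\Tor_{-i}(M^k,k(\mu))\Longrightarrow\Wh H^{i+k}(\cD_\mu)^{\le h},
\]
compatible with $\iota$ and the Hecke operators. The $\iota$-invariant Hecke operators preserve the eigenspaces $M^{k,\pm}$ of $\iota$, and their eigensystems are the $\iota$-orbits of points. The cycle $\epsilon\sum(-1)^k([M^{k,+}]-[M^{k,-}])$ equals $I$ at fixed points, and vanishes on free orbits. So its components lie in the closed locus of fixed points, where a general operator $T$ acts as $(T+\iota T\iota)/2$.
\end{proof}

\subsection{Companion points}

\begin{proposition}\label{bgg}
If $y$ has dominant algebraic weight, then $I^{\cl}(y)=\sum_{w\in W^0}\sgn(w)I(wy)$.
\end{proposition}

\begin{proof}
The locally analytic BGG complex \cite{Jon11}, \cite[\S3.3]{Urb11} has terms $\bigoplus_{\ell(w)=k}\cD_{w\cdot\mu}$, where $w\in W$ acts by the dot action. It resolves the dual of the locally algebraic induction of $\mu$, which has the same finite slope cohomology as $V_\mu^\vee$ \cite[\S4.3]{Urb11}. Its differentials are induced by those of the BGG resolution of $V_\mu$ by Verma modules, and they commute with the unnormalised operators $U_{p,r}$. So the $y$-part of the classical cohomology is computed by the $wy$-parts of the $H^\bullet(\cD_{w\cdot\mu})$.

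The BGG resolution is the summand of the relative Chevalley--Eilenberg resolution cut out by the infinitesimal character, so $\iota$ acts on it. In each degree $\iota$ permutes the Verma modules, and it fixes those with $w\in W^0$. On such a module it is a sign $e_w$ times the involution fixing the highest weight vector. Hence
\[
I^{\cl}(y)=\sum_{w\in W^0}(-1)^{\ell(w)}e_w\,I(wy).
\]
The same resolution gives, for $t\in T$,
\[
\tr(t\iota\mid V_\mu)\,\det(1-t\iota\mid\fg/\mathfrak b)=\sum_{w\in W^0}(-1)^{\ell(w)}e_w\,(w\cdot\mu)(t).
\]
Jantzen's twisted Weyl character formula \cite{Jan73} says that these coefficients are $\sgn(w)$.
\end{proof}

\section{Classical multiplicities}

\subsection{The sign at infinity}

For dominant algebraic $\mu\in\sW^\iota$, let $\pi_\mu$ be the essentially tempered cohomological representation of $G(\R)$ of weight $\mu$. Normalise the action of $\iota$ on it to fix the Whittaker functional. Its twisted Lefschetz number is known up to sign (see e.g.\ \cite{CC09}). We need that sign to be independent of $\mu$.

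\begin{lemma}\label{arch}
There is a sign $\epsilon$, depending only on $n$ and $\mathsf w$, such that $\iota$ acts on $H^k(\fg,K_\infty;\pi_\mu\otimes V_\mu^\vee)$ by $\epsilon(-1)^k$.
\end{lemma}

\begin{proof}
\emph{Step 1: fixed $\mu$.} The restriction of $\pi_\mu$ to $G(\R)^\circ$ is a sum $\pi^+\oplus\pi^-$ of irreducibles. Only one is $\psi$-generic, so both are $\iota$-stable. The cohomology equals $H^k(\fg,K_\infty^\circ;\pi^+\otimes V_\mu^\vee)$. As $J\in K^\circ_\infty$, we may replace $\iota$ by $\vartheta=J^{-1}\iota$, which covers the Cartan involution.

Now $\pi^+=A_{\mathfrak q}(\mu)$ for a $\vartheta$-stable Borel subalgebra $\mathfrak q$. By \cite[\S5]{VZ84}, the cohomology is $\mathrm{Hom}_{K_\infty^\circ}(\wedge^k(\fg/\mathfrak k)\otimes V_\mu,\pi^+)$. Each such map lands in the lowest $K_\infty^\circ$-type, and is determined on $\wedge^k(\fg/\mathfrak k)\otimes v$, for $v$ the $\mathfrak q$-highest weight vector. The operator $\vartheta$ is a scalar on the lowest type, which has multiplicity one. It is also a scalar on $v$, and it is $(-1)^k$ on $\wedge^k(\fg/\mathfrak k)$. This gives a sign $\epsilon(\mu)$.

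\emph{Step 2: independence of $\mu$.} It suffices to compare $\mu$ with $\mu'=\mu+\nu$, where $\nu$ is dominant and $\nu_j+\nu_{j^*}=0$. Let $\mathsf T$ be the translation functor, which tensors with $V_\nu$ and projects to the infinitesimal character $\chi'$ of $V_{\mu'}$. It is an equivalence commuting with $\iota$. It takes $\pi_\mu$ to $\pi_{\mu'}$, and $V_\mu$ to $V_{\mu'}$ with its normalised involution. So it identifies the two cohomology groups, viewed as $\mathrm{Ext}$ groups. It remains to show that $\iota$ fixes a non-zero Whittaker functional on $\mathsf T\pi_\mu$.

Let $v_-\in V_\nu$ be a lowest weight vector. It is $\iota$-fixed, because $\iota(J)=J$. Let $v^*$ be the $\mathfrak n$-invariant functional with $v^*(v_-)=1$, and $L$ the Whittaker functional on $\pi_\mu$. Then $L\otimes v^*$ is an $\iota$-fixed Whittaker functional on $\pi_\mu\otimes V_\nu$. We claim it is non-zero on the $\chi'$-summand.

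This is a statement about the vector $L\otimes v^*$ in $U(\fg)L\otimes V_\nu^\vee$. By \cite{Kos78}, the pair $(U(\fg)L,L)$ depends only on $\psi$ and the infinitesimal character. So we may replace $\pi_\mu$ by the lowest weight Verma module covering $V_\mu$. Its generator $m$ generates it freely over $U(\mathfrak n)$, so it has a Whittaker functional with $L(m)=1$. The vector $m\otimes v_-$ lies in the $\chi'$-summand, and $L\otimes v^*$ takes the value $1$ on it.
\end{proof}

\subsection{Eisenstein contributions}

We exclude most Eisenstein series by a condition at one auxiliary prime, in the spirit of \cite{LV07}. Choose a prime $q\notin S\cup\{p\}$ that is $1$ modulo the conductors of the central characters of all members of $\Sigma$. Note that $q^{l_j}$ is an analytic function of the weight.

\begin{definition}
Let $\beta_1,\dots,\beta_{2n}$ be the Satake parameters of $y$ at $q$. We call $y$ \emph{good} if
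\[
\beta_i\ne q\beta_{i'},\qquad\beta_i\ne q^{-l_j},\qquad\beta_i\beta_{i'}\ne q^{-l_j-l_{j'}}
\]
for all $i,i',j,j'$ with $j'\neq j^*$.
\end{definition}

This condition is open, and is preserved by $y\mapsto wy$ for $w\in W^0$. Refinements of $\eta$-symplectic RACARs are good. Indeed $q^{-1/2}<|\beta_i|q^{\mathsf w/2}<q^{1/2}$ by \cite{JS81}, while $|l_j-\mathsf w/2|\ge1/2$ and $|l_j+l_{j'}-\mathsf w|\ge1$.

\begin{proposition}\label{eis}
Let $y=(\mu,u,\xi)$ be an $\iota$-fixed point of dominant algebraic weight.
\begin{enumerate}[(i)]
\item If $I^{\cl}(y)\ne0$, then $\xi$ comes from an isobaric automorphic representation.
\item Suppose $y$ is good and generic. If $l$, $\theta$ and $\xi$ come from an isobaric sum $\tau_1\boxplus\dots\boxplus\tau_m$ of $\eta$-symplectic RACARs unramified outside $S$, then $I^{\cl}(y)=2^{n-m}$. Otherwise $I^{\cl}(y)=0$.
\end{enumerate}
\end{proposition}

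\begin{proof}
By \cite{Fra98,FS98}, the cohomology is the sum of the groups $H^\bullet(\fg,K_\infty;\cA_\phi\otimes V_\mu^\vee)$, where $\cA_\phi$ is the space of automorphic forms with cuspidal support $\phi=\{\tau_1,\dots,\tau_m\}$. This gives (i).

By \cite{JS81}, at most one $\phi$ contributes to $y$, and it is stable under $\tau\mapsto\iota\tau=\tau^\vee\otimes\eta$. The infinitesimal characters of the $\tau_j$ partition $l$, so the $\tau_j$ are distinct. They are unramified at $p$ as $y$ is generic. By the choice of $q$, the central character of $\tau_j$ takes the value $q^{-\sum l_i}$ at $q$, summing over its part of $l$. Goodness therefore has three consequences:
\begin{itemize}
\item we never have $\tau_i\cong\tau_j|\cdot|$;
\item no $\tau_j$ has degree $1$;
\item a $\tau_j$ of degree $2$ has infinitesimal character $\{l_i,l_{i^*}\}$, so is fixed by $\iota$.
\end{itemize}

\emph{Step 1: the space $\cA_\phi$.} Order the $\tau_j$ by weakly decreasing exponent. Let $R$ be the corresponding standard parabolic, $\tau=\otimes\tau_j$, and $\mathrm{Pol}$ the polynomial functions on $\mathfrak a=\mathfrak a_R^G$. The space $\cA_\phi$ is spanned by the Laurent coefficients of Eisenstein series at $\tau$ \cite[\S1]{FS98}. In the closed positive chamber, these series have a pole only where some $\tau_i\cong\tau_j|\cdot|$ \cite{MW89}. So taking derivatives gives a surjection
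\begin{equation}\label{ind}
\Ind_R^G(\tau\otimes\mathrm{Pol})\longrightarrow\cA_\phi .
\end{equation}
As the $\tau_j$ are distinct, the $\tau$-part of the constant term along $R$ is a left inverse. Thus \eqref{ind} is an isomorphism.

By \cite[III.3.3]{BW00}, for $F=\C$ or $\mathrm{Pol}$ the cohomology of $\Ind_R^G(\tau\otimes F)$ is, up to a shift,
\begin{equation}\label{kun}
E_1\otimes\dots\otimes E_m\otimes H^\bullet(\mathfrak a,F)\otimes\Ind\tau_f .
\end{equation}
Here $E_j$ is the relative Lie algebra cohomology attached to $\tau_{j,\infty}$. If $\tau_j$ has degree $N_j$, then $E_j$ is a shifted exterior algebra on $\lfloor(N_j-1)/2\rfloor$ generators, or possibly zero if $N_j$ is odd \cite[Lem.\ 3.14]{Clo90}. Also $H^\bullet(\mathfrak a,\mathrm{Pol})=\C$, in degree $0$.

\emph{Step 2: some $\tau_j$ is not fixed by $\iota$.} The fixed ones have exponent $\mathsf w/2$, and $\iota$ reflects exponents about $\mathsf w/2$. So we can choose the order with $\tau_m=\iota\tau_1\neq\tau_1$. Then $N_1\ge3$, so $E_1$ has Euler characteristic $0$.

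The parabolic $R'$ of type $(N_1,2n-2N_1,N_1)$ is $\iota$-stable. Take the constant term along $R'$, and project to the support $(\tau_1,\phi',\tau_m)$, where $\phi'=\phi\setminus\{\tau_1,\tau_m\}$. This map commutes with $\iota$. By \eqref{ind} for $\phi$ and $\phi'$, it identifies $\cA_\phi$ with the induction from $R'$ of the automorphic forms on the Levi with that support. On this Levi, $\iota$ exchanges the two outer factors. So, up to Koszul signs, $\iota$ acts on \eqref{kun} as a tensor product of two operators. One exchanges the factors of $E_1\otimes E_m\cong E_1\otimes E_1$. The other acts on the remaining factors, which carry the Hecke action. The alternating trace of the exchange is $\pm\chi(E_1)=0$. Hence $I^{\cl}(y)=0$.

\emph{Step 3: every $\tau_j$ is fixed by $\iota$.} The infinitesimal character of $\tau_j$ is then stable under $l_i\mapsto l_{i^*}$. So $\tau_j$ has even degree, and is an $\eta$-symplectic RACAR. Up to a twist, $\Pi=\Ind_R^G\tau$ is unitarily induced. It is therefore irreducible, and $\Pi_\infty=\pi_\mu$. Its image in $\cA_\phi$ is $\iota$-stable, by the functional equation of Eisenstein series. The Whittaker coefficient is non-zero on this image, since $L^S(s,\tau_i\times\tau_j^\vee)$ has no pole at $s=1$ for $i\ne j$ \cite[Ch.\ 7]{Sha10}. So $\iota$ acts on $\Pi$ as the product of the local involutions fixing the Whittaker functionals.

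These act trivially on $\Wh\Pi_S$ and on the spherical vectors. At $p$, the $y$-eigenspace is a line. In a suitable principal series model it is spanned by a function supported on the big cell $B(\Q_p)w_0N(\Z_p)$ and invariant under $N(\Z_p)$. Its Jacquet integral is non-zero, so $\iota$ is trivial on this line too.

By \eqref{kun}, the cohomology of $\Pi$ surjects onto that of $\cA_\phi$. After applying $\Wh$, the $y$-part of the target has dimension $\prod_j2^{N_j/2-1}=2^{n-m}$. By Lemma \ref{arch}, $\iota$ acts on its degree $k$ part by $\epsilon(-1)^k$.
\end{proof}

\section{The cuspidal part}

\subsection{Products}

For $A\subset\{1,\dots,n\}$, keep the $l_j$ and $u_j$ with $j\in A\cup A^*$, in their given order. Together with a system $\xi_A$ away from $p$, this defines a point $y_A$ for $\GL_{2\#A}$. For $r\le n$ and a partition $\fp$ of the set $\{1,\dots,n\}$, we have
\begin{equation}\label{add}
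\slp_r(y)=\sum_{A\in\fp}\slp_{\#(A\cap[1,r])}(y_A).
\end{equation}
Given a function $Z$ in each rank, put
\[
Z_\fp(y)=\sum_{\xi=\boxplus\xi_A}\ \prod_{A\in\fp}Z(y_A),
\]
where $\boxplus$ is the union of Satake parameters and of supercuspidal supports. If $y$ is good or generic, so are the $y_A$ in this sum.

\begin{definition}
Define $C$ by induction on $n$, through the identity $I=\sum_\fp C_\fp$. Put $c(y)=2^{n-1}$ if $y$ is an $\iota$-fixed refinement of an $\eta$-symplectic RACAR unramified outside $S$. Put $c(y)=0$ otherwise, and in particular in non-dominant weight.
\end{definition}

Unwinding the induction gives integers $a_\fp$ with
\begin{equation}\label{inv}
C=I+\sum_{\#\fp>1}a_\fp I_\fp .
\end{equation}
By \eqref{add}, $C$ vanishes at points with a negative slope, as do $I$ and $c$. Also, a bound on the slopes of $y$ bounds those of each $y_A$ contributing to $I_\fp(y)$. Products of cycles are cycles, by taking completed tensor products of modules. So Proposition \ref{an} shows that $C$ is analytic.

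Proposition \ref{eis}(ii) can now be written as follows. For $y$ good, generic and of dominant algebraic weight,
\begin{equation}\label{cl}
I^{\cl}(y)=\sum_\fp\sum_{w\in W^0}c_\fp(wy).
\end{equation}
Indeed, a non-zero term on the right yields an isobaric sum as in that proposition. Conversely, such a sum is unique. Its Satake parameters at $p$ determine $\fp$, and its infinitesimal characters then determine $w$. The resulting term is $\prod_A2^{\#A-1}=2^{n-m}$.

\subsection{Walls in weight space}

\begin{proposition}\label{wall}
Let $1\le i\le n$ and $s=s_i$. Let $y$ be good, generic and of dominant algebraic weight. Suppose it is small at all $r\in\{1,\dots,n\}\setminus\{i\}$. Then
\begin{equation}\label{walleq}
C(y)-C(sy)=c(y)+2\sum_{\#\fp=2}c_\fp(sy).
\end{equation}
If $y$ is also small at $i$, then $C(y)=c(y)$.
\end{proposition}

\begin{proof}
The last statement follows from \eqref{walleq}, as $sy$ then has a negative slope. We prove \eqref{walleq} by induction on $n$. By \eqref{slope}, only $w=1$ and $w=s$ contribute in Proposition \ref{bgg} and in \eqref{cl}. Hence
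\begin{equation}\label{two}
\sum_\fp\big(C_\fp(y)-C_\fp(sy)\big)=\sum_\fp\big(c_\fp(y)+c_\fp(sy)\big).
\end{equation}
Call $\fp$ \emph{separating} if $i<n$ and $i,i+1$ lie in different parts. If $\fp$ is not separating, then some $(sy)_A$ has non-dominant weight, so $c_\fp(sy)=0$.

We evaluate the terms on the left with $\#\fp>1$. A product vanishes if one of its factors has a negative slope, and then so do the corresponding products of $c$. So consider $z\in\{y,sy\}$ such that all the $z_A$ have non-negative slopes. Let $a<a'$ be consecutive elements of $A\cup A^*$ with $a\le n$. Suppose there is $r\le n$ with $r\ne i$ and $a\le r<a'$. By \eqref{add}, the slope of $z_A$ at the root between $a$ and $a'$ is at most
\[
\slp_r(z)=\slp_r(y)<d_r(y)\le l_a(z)-l_{a'}(z).
\]
So $z_A$ is small at that root. We can take $r=a$ if $a\ne i$, and $r=i+1$ if $a=i$ and $\fp$ is separating.

If $\fp$ is separating, all the factors are thus dominant and small everywhere. By induction,
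\[
C_\fp(y)-C_\fp(sy)=c_\fp(y)-c_\fp(sy).
\]
If $\fp$ is not separating, let $A_0$ be the part containing $i$. Then $s$ acts on $y_{A_0}$ as a simple reflection, and $y_{A_0}$ is small at the other roots. The other factors are unchanged by $s$, and are small everywhere. By induction,
\[
C_\fp(y)-C_\fp(sy)=c_\fp(y)+2\sum_{\fp'}c_{\fp'}(sy),
\]
where $\fp'$ runs over the separating partitions obtained by cutting $A_0$ in two.

Every separating partition with at least three parts arises exactly once as such a $\fp'$. Substituting in \eqref{two} leaves \eqref{walleq}.
\end{proof}

The last term of \eqref{walleq} reflects cuspidal families passing through critically refined endoscopic points, a phenomenon of the kind exploited in \cite{BC09}.

\begin{corollary}\label{pos}
Near a good point of algebraic weight, $C$ has the form $2^{n-1}\sum_j[\cO(\sZ_j)]$. At every such point, $I\ge C\ge0$.
\end{corollary}

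\begin{proof}
Near the given point the slopes are constant. Let $\Lambda$ be the set of algebraic weights with all $d_r$ large. Nearby points with weight in $\Lambda$ are good and small everywhere. They are generic, since $v_p(\theta_a/\theta_b)=v_p(u_a/u_b)-(l_a-l_b)$. So $C\in\{0,2^{n-1}\}$ at these points, and Lemma \ref{cyc} gives the first claim. Applying it in all ranks shows that every $C_\fp\ge0$.
\end{proof}

\begin{proposition}\label{mono}
Let $y_0$ be good, generic and of algebraic weight, not necessarily dominant. If $d_i(y_0)>0$, then $C(y_0)\ge C(s_iy_0)$.
\end{proposition}

\begin{proof}
Work over the wall $d_i=d_i(y_0)$ in $\sW^\iota$. There $s_i$ acts analytically, so $Z(y)=C(y)-C(s_iy)$ is analytic. Let $\Lambda$ be the set of algebraic weights on the wall with $d_r$ large for all $r\in\{1,\dots,n\}\setminus\{i\}$. Points near $y_0$ with weight in $\Lambda$ are good, dominant, and small at these $r$.

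They are also generic. If $l_a-l_b$ is constant on the wall, then $\theta_a/\theta_b$ is close to its value at $y_0$. Otherwise $|v_p(\theta_a/\theta_b)|$ is large. So $Z\ge0$ at these points by Proposition \ref{wall}, and $Z(y_0)\ge0$ by Lemma \ref{cyc}.
\end{proof}

\subsection{Non-vanishing at $B$-spin refinements}

\begin{theorem}\label{key}
If $x$ is a $B$-spin refinement of $\pi$, then $C(x)>0$.
\end{theorem}

\begin{proof}
Fix $\fp$ with $\#\fp>1$, and let $W_\fp\subset W^0$ be the product of the signed permutation groups of its parts. Each coset $W_\fp w$ has a representative $w$ for which all the $(wx)_A$ have dominant weight. Applying Proposition \ref{bgg} to each factor gives
\[
\sum_{v\in W_\fp}\sgn(v)I_\fp(vwx)=I^{\cl}_\fp(wx).
\]
This is zero. Otherwise, by Proposition \ref{eis}(i), $\pi$ would have the Hecke eigenvalues of a non-trivial isobaric sum, contrary to \cite{JS81}. By \eqref{inv} and Propositions \ref{bgg} and \ref{eis}(ii),
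\[
\sum_{w\in W^0}\sgn(w)C(wx)=I^{\cl}(x)=2^{n-1}.
\]
By Corollary \ref{pos}, we deduce that $C(wx)>0$ for some $w$. Take such a $w$ of minimal length. If $w\ne1$, there is an $i$ with $d_i(wx)<0$, and then $s_iw$ is shorter. Proposition \ref{mono} gives $C(s_iwx)\ge C(wx)>0$, a contradiction. So $w=1$.
\end{proof}

\part*{Part II. Dimensions of symplectic families}

\section{Existence of $P$-spin families}

\subsection{Preliminaries on families}

The first lemma is a standard form of interpolation (cf.\ \cite[\S5.1]{Han17}). It holds equally for cohomology without supports.

\begin{lemma}\label{closed}
Let $\sC$ be a family of eigensystems. The points of $\sC$ that occur in $\sE_K$ form a Zariski-closed set. If they are dense, they define a morphism $\sC\to\sE_K$.
\end{lemma}

\begin{proof}
The weight and $U$ give a finite map $\sE_K\to\sW\times\mathbf G_m$, and $\cH$ generates the structure sheaf of $\sE_K$ over the target. Consider the locus in $\sC\times_{\sW\times\mathbf G_m}\sE_K$ where the two eigensystems agree. It maps to $\sC$ by a closed immersion.
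\end{proof}

Next is the upper bound of \cite[\S5]{BGW}. We recall the argument, as we need it for families of eigensystems. Let $\gamma$ be the permutation with $\theta_j\theta_{\gamma(j)}=\eta(p)$ at $\tilde\pi$; we call it the \emph{pairing} of $\tilde\pi$.

\begin{proposition}\label{upper}
A symplectic family of eigensystems $\sC$ through an optimally $P$-spin $\tilde\pi$ lies over $\sW^P_{0,\lambda}$. Its generic symplectic points with pairing $\gamma$ are Zariski-dense.
\end{proposition}

\begin{proof}
At each symplectic point, self-duality gives a permutation $\gamma'$ with
\[
u_ju_{\gamma'(j)}=\eta_0(p)p^{e_j},\qquad e_j=l_j-l_{\gamma'(j)^*}.
\]
The $v_p(u_j)$ are bounded on $\sC$, so a single pair $(\gamma',e)$ occurs on a dense set $Y$. Both relations then hold on all of $\sC$. Evaluating at $\tilde\pi$ gives $\gamma'=\gamma$.

If $r\le n$ is not in $X_P$, there is $j\le r$ with $\gamma(j)^*>r$. By dominance, $0<d_r\le e_j$ on $Y$. So $d_r$ is constant on a dense set, hence on $\sC$. The same finiteness argument shows that a relation $\theta_a/\theta_b\in\{1,p\}$ on a dense set would also hold at $\tilde\pi$, which is generic.
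\end{proof}

Generic symplectic points are unramified at $p$ with distinct Satake parameters. So Part I applies to them, with $\eta$ replaced by $\eta|\cdot|^{2j}$ and with the same $\Sigma$ and $K'$.

\begin{lemma}\label{level}
Every irreducible generic representation of $G(\Q_S)$ whose supercuspidal support is close enough to that of $\pi_S$ has a non-zero $K_S$-fixed vector.
\end{lemma}

\begin{proof}
Take the $\Sigma$-part of the Gelfand--Graev representation, and let $Q$ be its quotient by the subrepresentation generated by the $K_S$-fixed vectors. The irreducible quotients of $Q$ are the generic representations supported in $\Sigma$ that have no $K_S$-fixed vector. As $Q$ is finitely generated, their supercuspidal supports form the support of $Q$ over $\mathfrak Z$, which is closed. This support omits that of $\pi_S$, because a supercuspidal support carries only one generic representation.
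\end{proof}

\subsection{Constructing the families}

\begin{proposition}\label{fam}
Let $x$ be a $B$-spin refinement of $\pi$, and let $\sigma\in W_P$. Suppose $I(wx)=0$ for all $1\ne w\in W^0\cap W_P$. Then there is a family of eigensystems $\sY$ through $x^\sigma$, finite and surjective over a neighbourhood of $\lambda$ in $\sW^P_{0,\lambda}$, and an integer $b\geq 1$, with the following property. Every point of $\sY$ of algebraic weight $\mu\equiv\lambda\pmod b$, with $d_r\ge b$ for $r\in X_P$, is symplectic. In particular $\sY$ is symplectic, and remains so on shrinking around $x^\sigma$.
\end{proposition}

\begin{proof}
By Theorem \ref{key}, some component $\sZ$ of $C$ passes through $x$. The space $\sW^\iota\cap\sW^P_{0,\lambda}$ is cut out of $\sW^\iota$ by $n-\#X_P$ equations. Let $\sY_0$ be an irreducible component through $x$ of its preimage in $\sZ$. It has dimension $\#X_P$, so is finite and surjective over a neighbourhood of $\lambda$ in that space. We may shrink it as needed.

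Let $y\in\sY_0$ have algebraic weight, with $d_r$ large for $r\in X_P$. As in Proposition \ref{mono}, $y$ is good, dominant and generic. For $w\in W^0\setminus W_P$ we have $I(wy)=0$ by \eqref{slope}. For $1\ne w\in W^0\cap W_P$, the function $I$ vanishes near $wx$, by Corollary \ref{pos} and Lemma \ref{cyc}. So again $I(wy)=0$. Proposition \ref{bgg} and Corollary \ref{pos} now give
\[
I^{\cl}(y)=I(y)\ge C(y)\ge2^{n-1}.
\]
This forces $m=1$ in Proposition \ref{eis}(ii). Thus $y$ is a refinement of an $\eta$-symplectic RACAR, which has level $K$ by Lemma \ref{level}.

Finally apply $y\mapsto y^\sigma$ to $\sY_0$, and twist by a small disc of characters interpolating powers of $|\det|$. This gives $\sY$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Reorder the $\theta_j$ inside each block of $P$ by increasing valuation. Since $\tilde\pi$ is $P$-spin and $\theta\mapsto\eta(p)/\theta$ reverses valuations, we can break ties so that the result $x$ is $B$-spin. Then $\tilde\pi=x^\sigma$ with $\sigma\in W_P$, and $\slp_r(x)\le\slp_r(\tilde\pi)$ for all $r$.

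For an eigensystem $y^\sigma$ over $\sW^P_{0,\lambda}$, consider the condition
\begin{itemize}
\item[$(*)$] for $1\ne w\in W_P$, neither $wy$ nor $w(y^\sigma)$ occurs in overconvergent cohomology of level $K'$, with or without supports.
\end{itemize}
It holds at $\tilde\pi$. Indeed, each such $w$ moves $\{1,\dots,r\}$ for some $a_r\in\Delta_P$, so both companions have a negative slope by \eqref{slope}. By Lemma \ref{closed}, $(*)$ is Zariski-open in any family over $\sW^P_{0,\lambda}$.

\medskip\noindent\textbf{Claim.} \emph{Let $z$ be a generic symplectic point over $\sW^P_{0,\lambda}$ with pairing $\gamma$, satisfying $(*)$. Then there is a symplectic family of eigensystems $\sY$ through $z$, of dimension $\#X_P+1$, that maps to $\sE_K$.}

\medskip
As $z$ has pairing $\gamma$, we have $z=y^\sigma$ for a $B$-spin $y$. By $(*)$ and the choice of $K'$, Proposition \ref{fam} applies to $y$ and gives $\sY$. Shrink it so that $(*)$ holds throughout. Let $z'\in\sY$ be one of the symplectic points in that proposition, of weight $\mu$, with $d_r$ large for $r\in X_P$. No companion $wz'$ with $1\ne w\in W$ occurs in $\sE_K$. This follows from $(*)$ if $w\in W_P$, and from \eqref{slope} otherwise. Writing $S_K$ for the locally symmetric space, the BGG complex then gives
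\begin{equation}\label{nc}
H_c^\bullet(S_K,\cD_\mu)_{z'}\cong H_c^\bullet(S_K,V_\mu^\vee)_{z'}\ne0 .
\end{equation}
The claim follows from Lemma \ref{closed}.

\medskip
(i) Apply the claim to $z=\tilde\pi$. This shows $\tilde\pi\in\sE_K$. Let $V$ be an affinoid neighbourhood of $\tilde\pi$, and $\mathscr S$ the Zariski closure of the symplectic points in $V$. After shrinking, $\sY$ maps into an irreducible component of $\mathscr S$ through $\tilde\pi$, of dimension at least $\#X_P+1$.

This dimension exceeds $1$, because $n\in X_P$. Otherwise $a_n\in\Delta_P$, and two of $\theta_1,\dots,\theta_n$ have product $\eta(p)$. Integrality for the refinement that puts the other $n-2$ first would then give $\slp_n(\tilde\pi)\ge l_{n-1}+l_n-\mathsf w>d_n$, contrary to the hypothesis.

(ii) Let $\sC$ be any component of $\mathscr S$ through $\tilde\pi$. By Proposition \ref{upper}, $\dim\sC\le\#X_P+1$. Condition $(*)$ holds on a non-empty Zariski-open subset of $\sC$. So by the same proposition, $\sC$ contains a point $z$ as in the claim that lies on no other component of $\mathscr S$. After shrinking, the family $\sY$ through $z$ maps into $\sC$. Hence $\dim\sC=\#X_P+1$.

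(iii) Let $k=n^2+n-1$ be the top cuspidal degree, and write $+$ for the invariants of $\pi_0(G(\R))$. Now \eqref{nc} holds at $\tilde\pi$ itself. These groups vanish above degree $k$, and their $+$ part in degree $k$ is a line. By the Tor spectral sequence and Nakayama's lemma, the sheaf $H^{k,+}_c$ on $\sE_K$ is cyclic over $\cO_\sW$ near $\tilde\pi$. So its support $\sE'$ is immersed in $\sW$ near $\tilde\pi$.

The points $z'$ satisfying \eqref{nc} lie in $\sE'$, and by the proof of (ii) they are dense in each $\sC$. Thus each $\sC$ lies in $\sE'$, and near $\tilde\pi$ it is the preimage of $\sW^P_{0,\lambda}$ under this immersion. \qed

\medskip
Corollary \ref{B}(i) is the case $P=B$. For Corollary \ref{B}(ii), either $P=B$ or $\#X_P\le1$. In the second case a symplectic family has dimension at least $2$ by definition, and at most $\#X_P+1$ by Proposition \ref{upper}.

\section{Transverse refinements}

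Let $\rho_\pi$ be the semisimple Galois representation of $\pi$ \cite[Thm.\ 2.1.1]{BLGGT}. We normalise it so that $D=D_{\rm cris}(\rho_\pi)$ has Frobenius eigenvalues $\varphi_j=p^{(2n-1)/2}\theta_j$ and filtration jumps $h_j=\frac{2n-1}2-l_j$. Transversality at $r$ says that the filtration on the line $\wedge^rD_r$ jumps at the least possible value $h_1+\dots+h_r$.

\subsection{Companions and the Hodge filtration}

The next lemma follows the usual argument for definite unitary groups.

\begin{lemma}\label{gal}
Let $x$ be a $B$-spin refinement of $\pi$ that is transverse at $r$. If $w\in W^0$ and $I(wx)\ne0$, then $w$ preserves $\{1,\dots,r\}$.
\end{lemma}

\begin{proof}
Let $\sZ$ be a small component of $I$ through $wx$. By Corollary \ref{pos} and Lemma \ref{cyc}, $I>0$ on $\sZ$. Its points of algebraic weight with all $d_i$ large are dense, and $I^{\cl}=I$ at them. By Proposition \ref{eis}, they come from sums of symplectic RACARs. So they have Galois representations that are crystalline at $p$. These points are small and generic. Their $(\varphi,\Gamma)$-modules over the Robba ring $\cR$ are therefore strictly trianguline, with parameters $\delta_j=z^{-h_j}\mathrm{unr}(\varphi_j)$. Since $\delta_j(p)=u_j$, the $\delta_j$ are analytic on $\sZ$.

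The traces interpolate to a pseudocharacter on $\sZ$ \cite[\S7.1]{Che04}. After a proper, generically finite cover, it is the trace of a family of representations \cite[Lem.\ 7.8.11, \S3.4]{BC09}. Let $M$ be its $(\varphi,\Gamma)$-module. By \cite[Cor.\ 6.3.10]{KPX}, after a further modification $M$ has a filtration whose graded pieces locally embed in the $\cR(\delta_j)$. These embeddings are isomorphisms on a dense open set, and everywhere after inverting Fontaine's $t$. We obtain a map
\[
\cR(\delta_1\cdots\delta_r)\longrightarrow\wedge^rM[1/t]
\]
generating $\wedge^r(\Fil_rM[1/t])$. It lands in $\wedge^rM$, because it does so on a dense set.

Specialise at a point above $wx$. The representation there has semisimplification $\rho_\pi$. Pass to the graded module of a Jordan--H\"older filtration, and take the leading term of the map above. We get a submodule $F\subset D_{\rm rig}(\rho_\pi)[1/t]$ with constituents $\cR(\mathrm{unr}(\varphi_j))[1/t]$ for $j\le r$, and a non-zero map
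\[
\cR(\delta_1\cdots\delta_r)\longrightarrow\wedge^rF\cap\wedge^rD_{\rm rig}(\rho_\pi).
\]
The $\varphi_j$ are distinct, so $F=\cR[1/t]\otimes D_r$. The map then shows that $\wedge^rD_r\subset\Fil^{(wh)_1+\dots+(wh)_r}$. By transversality, $(wh)_1+\dots+(wh)_r\le h_1+\dots+h_r$. As the $h_j$ are strictly increasing, $w$ preserves $\{1,\dots,r\}$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

We reorder the $\theta_j$ inside the blocks of $P$, to obtain a $B$-spin $x$ that is transverse at every $r\le n$ outside $X_P$.

Write $F^r$ for the codimension $r$ step of the Hodge filtration. Suppose $E\subsetneq E'$ are sums of eigenlines, of dimensions $r<r'$, complementary to $F^r$ and $F^{r'}$ respectively. Then $E'$ surjects onto $D/F^{r+1}$. So some eigenline of $E'$ lies outside the hyperplane $E+F^{r+1}$. Adding it to $E$ gives a complement to $F^{r+1}$.

Consider a block of size $>1$ contained in $\{1,\dots,n\}$. By hypothesis, transversality holds at both its ends. The step just described then orders the block as required. We order the opposite block dually.

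If $n\notin X_P$ there is also a middle block, and transversality holds at its left end. The self-duality of $\rho_\pi$ gives a perfect pairing on $D$. It pairs the eigenlines of $\theta$ and $\eta(p)/\theta$, and $(F^r)^\perp=F^{2n-r}$. So if $D_r$ is complementary to $F^r$, then $D_r^\perp$ is complementary to $F^{2n-r}$. Apply the step with $E=D_r$ and $E'=D_r^\perp$ until $r=n$, and complete the order dually. This constructs $x$.

An element $w\in W^0\cap W_P$ preserves $\{1,\dots,r\}$ for $r\in X_P$. If $I(wx)\ne0$, Lemma \ref{gal} shows it does so for all $r\le n$, and hence $w=1$. Proposition \ref{fam} now gives the family. Proposition \ref{upper} shows its dimension is maximal.

For the last statement, the middle block argument starting from $r=0$ gives a $B$-spin $x_0$ that is transverse at all $r\le n$. An optimally $P$-spin refinement has the form $x^\sigma$, with $x$ a $B$-spin refinement and $\sigma\in W_P$. Then $x_0^\sigma$ has the same pairing, so is also optimally $P$-spin. It is transverse at every $r\in X_P$. \qed

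\section{An example for $\GL_4$}\label{s:ex}

At the end of \cite[\S4]{BGW} it is conjectured that every \emph{classical} family through a refined symplectic RACAR of $\GL_4$ has dimension $\#X_P+1$. Tensor product families, of the kind constructed in \cite{Han17}, show that Corollary \ref{B}(ii) does not extend in this way.

\begin{proposition}
For $p=11$, there is a refined symplectic RACAR of $\GL_4$ with $X_P=\varnothing$ that lies on a $3$-dimensional classical cuspidal family in $\sE_K$, for suitable $K$.
\end{proposition}

\begin{proof}
Let $f$ be the cusp form of weight $12$ and level $1$. Let $g$ be the newform of weight $13$ and level $4$ with CM by $\Q(i)$. Put $\pi=(\pi_f\boxtimes\pi_g)\otimes|\cdot|^{1/2}$, where $\pi_f$ and $\pi_g$ now denote the RACARs of $f$ and $g$. This is a RACAR by \cite{Ram00}. It is essentially self-dual with character $\omega_f\omega_g|\cdot|$, and its only non-trivial self-twist is the quadratic character $\chi$ of $\Q(i)$. By parity, it is symplectic for exactly one character, namely $\eta=\omega_f\omega_g\chi|\cdot|$.

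Let $\alpha_1,\alpha_2$ be the Satake parameters of $\pi_f$ at $11$. They have different valuations, as $f$ is ordinary; let $\alpha_1$ give the ordinary refinement. Since $11$ is inert in $\Q(i)$, the parameters of $\pi_g|\cdot|^{1/2}$ are $\pm\beta$. So $\eta(p)=\alpha_1\alpha_2\beta^2$. Take the refinement
\[
\theta=(\alpha_1\beta,\ \alpha_2\beta,\ -\alpha_1\beta,\ -\alpha_2\beta).
\]
Its entries are distinct, and $\theta_1\theta_2=\eta(p)$. Hence $X_P=\varnothing$.

Now take Coleman families through $(f,\alpha_1)$ and $(g,\beta)$. Their tensor product, with
\[
u=(u_1^gu_1^f,\ u_1^gu_2^f,\ u_2^gu_1^f,\ u_2^gu_2^f),
\]
together with its twists, is a $3$-dimensional family of eigensystems through $\tilde\pi$. In classical weights $k_g\gg k_f\gg0$, its points are refined RACARs \cite{Ram00} of bounded conductor and non-critical slope. By Lemma \ref{closed}, the family maps to $\sE_K$ for small enough $K$.
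\end{proof}

\end{document}
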